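\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\begin{document}
\title{On the recurrence of critical branching random walks \\ conditioned to survive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a critical branching random walk, conditioned to survive, is recurrent. The criterion is necessary and sufficient on every network. The offspring distributions may vary from site to site, and no moment beyond the first is required. For a fixed distribution of finite variance, recurrence occurs exactly if the Green function is not summable along the spine. On transitive graphs and on groups the criterion reduces to a deterministic series. We also prove recurrence on all networks whose volume growth satisfies $\sum_r r^3/V(r)=\infty$, in particular on every connected subgraph of $\mathbb Z^4$, and we show that recurrence is not stable under bounded changes of the conductances.
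\medskip

\noindent
\textit{Keywords and phrases.} branching random walk, critical process, infinite snake, recurrence, varying environment, shape function, Green function, volume growth

\smallskip
\noindent
\textit{MSC 2020 subject classification.} Primary 60J80; secondary 60J10, 60J45.
\end{abstract}

\section{Introduction}

For a single random walk on a network, recurrence is decided by the Green function, and there are robust geometric tests such as that of Nash-Williams. Much less is available for a critical branching random walk conditioned to survive, the so-called infinite snake. On $\mathbb Z^d$, with offspring of finite variance, the snake is recurrent if and only if $d\le 4$. Benjamini and Curien \cite{BeCu} proved this for geometric offspring by an argument resting on unimodularity. Le Gall and Lin \cite{LeLi} gave a sufficient condition for transience of a variant of the snake on $\mathbb Z^d$, for general offspring and step distributions. Zhu \cite{Zh} developed the potential theory on the lattice, and offspring of stable type is the subject of Aurillard \cite{Au}. Legrand, Sabot and Schapira \cite{LeSaSc} treated random conductances and random traps on $\mathbb Z^d$ by a truncated second moment method, using a third offspring moment and estimates of the Green function.

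To our knowledge no necessary and sufficient condition has been found for a general network, and it has been open whether the snake is recurrent on every connected subgraph of $\mathbb Z^4$. In this note we settle both questions.

Let $P$ be an irreducible transition matrix on a countable set $S$, with an invariant measure $\pi$ and reversed matrix $\hat P(x,y):=\pi(y)P(y,x)/\pi(x)$. Our main concern is the case of a {\em network}. It is given by symmetric conductances $c(x,y)\ge 0$, loops being allowed, with $\pi(x)=\sum_y c(x,y)<\infty$ and $P(x,y)=c(x,y)/\pi(x)$. Then $\hat P=P$. Each site $x$ carries a distribution $f_x$ on $\mathbb N_0$ with mean 1. Following \cite{Ke2}, we write $f[k]$ for the weights of a distribution $f$ and $f(s)$ for its generating function. In the {\em ordinary} branching random walk, a particle at $x$ has a number of children with distribution $f_x$, and each child independently jumps to $y$ with probability $P(x,y)$.

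The {\em snake} has in addition an infinite line of descent, the spine. Its positions $X_0=o,X_1,X_2,\ldots$ form a Markov chain with matrix $\hat P$, started at a fixed site $o$. A spine particle at $x$ has, besides its successor on the spine, a number of side children with generating function $f_x'$. They jump according to $P$ and found independent ordinary branching random walks. For a network and $f_x=f$, $f[1]<1$, this is the walk indexed by Kesten's tree \cite{Kes}, that is, the branching random walk conditioned to survive. For non-reversible $P$ it is a backward tree in the sense of Kallenberg \cite{Ka}.

If $P$ is recurrent, then already the spine visits every site infinitely often. Thus we assume throughout that $P$, and hence $\hat P$, is transient. Set
\[ G(x,y):=\sum_{n\ge 0}P^n(x,y)\ ,\qquad g(x):=\frac{G(x,o)}{G(o,o)}\ , \]
so that $g(x)$ is the probability that the $P$-chain from $x$ hits $o$. By duality, for any $h\ge 0$,
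\begin{align}
\mathbf E\Big[\sum_{n\ge 0}h(X_n)\Big]=\frac{G(o,o)}{\pi(o)}\sum_{x}\pi(x)g(x)h(x)\ .
\label{occupation}
\end{align}
Let $q(x)$ be the probability that the ordinary branching random walk from $x$ ever has a particle at $o$. Then $q(o)=1$ and $0<q\le g$, since $g(x)$ is the expected number of particles at $o$ without an ancestor there. The offspring distributions enter our results through
\[ \Psi_x(u):=1-f_x'(1-u)\ ,\quad 0\le u\le 1\ . \]
This function is concave and non-decreasing, with $\Psi_x(0)=0$. We drop the index if $f_x=f$ for all $x$.

Our approach has a parallel in Kersting's work \cite{Ke1,Ke2} on branching processes in a varying environment, from which we take the notion of a shape function. There the survival probability is expressed by shape functions. The same quantities control the product of derivatives of generating functions which describes the failure of all side branches along an ancestral line. In the end everything is governed by one series computed from the environment. Here the sites visited by the spine take the role of the varying environment. With the shape function $\varphi_x$ of $f_x$, defined by $(1-f_x(s))^{-1}=(1-s)^{-1}+\varphi_x(s)$, the branching property reads
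\begin{align}
\frac 1{q(x)}=\frac 1{Pq(x)}+\varphi_x\big(1-Pq(x)\big)\ ,\quad x\ne o\ .
\label{shape}
\end{align}
Because of the averaging by $P$, these equations can no longer be added up. We multiply them along paths instead, and then use time reversal to replace the unknown function $q$ by $g$.

\paragraph{Examples.} 1. If $f[1]<1$ and $\sigma^2\le\infty$ is the variance of $f$, then by concavity
\begin{align}
(1-f[1])u\le \Psi(u)\le \sigma^2u\ .
\label{linear}
\end{align}

2. Writing $\asymp$ for equality up to constant factors, we always have
\begin{align}
\Psi(u)\asymp \sum_{k\ge 2}kf[k]\min\big(1,(k-1)u\big)\ .
\label{psi}
\end{align}
Thus a tail $\sum_{j\ge k}f[j]\asymp k^{-\alpha}$ with $1<\alpha<2$ gives $\Psi(u)\asymp u^{\alpha-1}$.

\section{The recurrence behaviour of the snake}

The counterpart of the sequence $\rho_n$ in \cite{Ke2} is the random series
\[ \rho:=\sum_{n\ge 0}\Psi_{X_n}\big(g(X_n)\big)\ . \]

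\paragraph{Theorem 1.} {\em The following events coincide almost surely:
\begin{enumerate}
\item[\em (i)] only finitely many particles of the snake are located at $o$,
\item[\em (ii)] $\rho<\infty$,
\item[\em (iii)] $\inf_{n}q(X_n)/g(X_n)>0$.
\end{enumerate}
On this event almost surely every site is visited finitely often, and on its complement almost surely every site is visited infinitely often.}

\mbox{}\\
Accordingly we call the snake {\em transient} on $\{\rho<\infty\}$ and {\em recurrent} on $\{\rho=\infty\}$. That (ii) implies (i) is a first moment estimate, as in \cite{LeLi}. The point of the theorem is the converse. For finite variance we also obtain an analogue of the extremal length criterion for a single walk.

\paragraph{Corollary 1.} {\em Let $f_x=f$ have finite positive variance. Then almost surely the snake is recurrent if and only if $\sum_n G(X_n,o)=\infty$. This event has probability one if and only if there is a function $h\ge 0$ with
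\[ \sum_x\pi(x)h(x)^2<\infty\quad\text{and}\quad \sum_{n\ge0}h(X_n)=\infty\ \text{ a.s.} \]}

We call $P$ {\em homogeneous} if $\pi\equiv 1$ and the permutations of $S$ preserving $P$ act transitively. This covers simple random walks on transitive graphs and all irreducible random walks on countable groups.

\paragraph{Theorem 2.} {\em Let $P$ be homogeneous and $f_x=f$. Then the snake is almost surely recurrent if
\begin{align}
\sum_{x}g(x)\Psi\big(g(x)\big)=\infty\ ,
\label{series}
\end{align}
and almost surely transient otherwise.}

\mbox{}\\
For symmetric $P$ and finite positive variance, \eqref{series} means that $\sum_n nP^n(o,o)=\infty$.

\paragraph{Examples.} 1. For simple random walk on $\mathbb Z^d$, $d\ge5$, we have $g(x)\asymp(1+|x|)^{2-d}$, and for $t\ge1$
\begin{align}
\sum_x g(x)\min\big(1,tg(x)\big)\asymp \sum_{r\ge1}r\min(1,tr^{2-d})\asymp t^{2/(d-2)}\ .
\label{lattice}
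\end{align}
By \eqref{psi} the snake is transient if and only if $\sum_k k^{d/(d-2)}f[k]<\infty$. On the regular tree of degree $b+1\ge 3$ we have $g(x)=b^{-|x|}$, and the condition becomes $\sum_k k\log k\, f[k]<\infty$.

2. Let $P$ be a random walk on $\mathbb Z^d$, not necessarily symmetric, and $f[1]<1$. In the variant of Le Gall and Lin \cite{LeLi} the initial particle has an ordinary family, and the later spine particles have $k$ side children with probability $f[k+1]+f[k+2]+\cdots$. They show that the range, explored in depth-first order, grows at a linear rate $\kappa$, equal to the probability that no particle off the spine is located at $o$. In the notation of Section 3 this probability is $f(1-v(o))\mathbf E[M_\infty]$, and $\{M_\infty>0\}$ is the event of Theorem 1. Hence $\kappa>0$ if and only if the series in \eqref{series} converges.

3. Let $\tau_x\ge 1$, $x\in \mathbb Z^d$, $d\ge5$, be i.i.d. Suppose that the walk stays at $x$ with probability $1-1/\tau_x$ and otherwise moves to a uniform neighbour. Let $f$ have finite positive variance. Then, for almost all such traps, the snake is a.s. transient if $\mathbf E[\tau_o^{2/(d-2)}]<\infty$, and a.s. recurrent otherwise. The proof is in Section 3.

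\mbox{}\\
Next we turn to networks without any homogeneity. Let $V(r)$ be the $\pi$-measure of the set of sites which can be reached from $o$ in at most $r$ steps.

\paragraph{Theorem 3.} {\em Consider a network. Assume that $\Psi_x(u)\ge au^{\alpha-1}$ for all $x$ and $u$, with some $a>0$ and $1<\alpha\le 2$. If
\[ \sum_{r\ge1}\frac{r^{2\alpha-1}}{V(r)^{\alpha-1}}=\infty\ , \]
then the snake is almost surely recurrent.}

\mbox{}\\
By \eqref{linear}, the choice $\alpha=2$ is admissible for every fixed $f$ with $f[1]<1$.

\paragraph{Corollary 2.} {\em Let $f_x=f$ with $f[1]<1$. The snake is almost surely recurrent on every network with $V(r)=O(r^4\log r)$, in particular on every connected subgraph of $\mathbb Z^4$. For $d\le4$ it is almost surely recurrent on each component of a stationary random network on the nearest neighbour edges and loops of $\mathbb Z^d$, provided that $\mathbf E[\pi(0)^{d/4}]<\infty$.}

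\mbox{}\\
No lower bound on the conductances is needed here. For the last claim note that
\[ V(r)\le\Big(\sum_{|x-o|_\infty\le r}\pi(x)^{d/4}\Big)^{4/d}=O(r^4)\quad\text{a.s.} \]
by the multiparameter ergodic theorem.

The remaining examples show the limits of these results. In all of them $f$ has finite positive variance.

\paragraph{Examples.} 4. On $\mathbb N_0$ let $c(r,r+1)=(r+2)^3\log^{1+\varepsilon}(r+2)$ with $\varepsilon>0$. Then $V(r)\asymp r^4\log^{1+\varepsilon}r$ and $g(r)\asymp r^{-2}\log^{-1-\varepsilon}r$ for $r\ge2$. By \eqref{occupation} we have $\mathbf E[\rho]<\infty$, so the snake is transient. Thus the power of the logarithm in Corollary 2 is optimal.

5. Join the origins of $\mathbb Z^3$ and $\mathbb Z^5$ by an edge. The spine eventually stays in one of the two lattices, and there $g$ is a multiple of the hitting probability of that lattice. By Theorems 1 and 2 the snake is recurrent exactly if this lattice is $\mathbb Z^3$. So in general there is no zero-one law.

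6. There is a tree of bounded degree with two systems of conductances $c_1\le c_2\le 2c_1$, taking the values 1 and 2, such that the snake is a.s. recurrent for $c_1$ and a.s. transient for $c_2$. Since $c_1$ and $2c_1$ define the same snake, Rayleigh's monotonicity principle fails in both directions. Moreover $\mathbf E[\rho]=\infty$ for $c_2$, so that in Theorem 1 the series cannot be replaced by its mean. The construction is in Section 3.

\section{Proofs}

Put $v:=Pq$, so that $0<v\le Pg\le g$. Further let
\[ w(x):=\frac{1-f_x(1-v(x))}{v(x)}=\frac 1{1+v(x)\varphi_x(1-v(x))}\ . \]
Then \eqref{shape} takes the form
\begin{align}
q(x)=w(x)Pq(x)\ ,\quad x\ne o\ .
\label{linearized}
\end{align}
Along the spine we set
\[ M_n:=\prod_{k=1}^n w(X_k)\ ,\qquad T:=\inf\{n\ge1:X_n=o\}\ . \]
We begin with five lemmas. The first one compares the factors arising from the shape function with the derivatives $f_x'$. It is a rough but unconditional substitute for \cite[Lemma 3]{Ke2}.

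\paragraph{Lemma 1.} {\em For all $x$ we have $0<w(x)\le1$ and
\[ \tfrac12\Psi_x(v(x))\le 1-w(x)\le\Psi_x(v(x))\ . \]
Also $\Psi_x(\delta u)\ge\delta\Psi_x(u)$ for $0\le\delta,u\le 1$.}

\begin{proof}
Since $f_x[0]<1$, we have $w(x)>0$. The last claim holds by concavity. Together with monotonicity it yields the two bounds, because $1-w(x)=\int_0^1\Psi_x(\delta v(x))\,d\delta$.
\end{proof}

In particular $M_n$ decreases to a limit $M_\infty$, and $q\le v$ off $o$. The next lemma represents $q$ by a killed walk, a device used on $\mathbb Z^d$ by Zhu \cite{Zh}.

\paragraph{Lemma 2.} {\em For all $x\in S$}
\begin{align}
\pi(x)q(x)&=\pi(o)\sum_{n\ge0}\mathbf E[M_n;\,X_n=x,\,T>n]\ ,\label{repq}\\
\pi(x)g(x)&=\pi(o)\sum_{n\ge0}\mathbf P(X_n=x,\,T>n)\ .\label{repg}
\end{align}

\begin{proof}
Iterate \eqref{linearized} $m$ times, stopping at $o$. The remainder is at most $P^mg(x)=\sum_{k\ge m}P^k(x,o)/G(o,o)$, which tends to 0. Therefore
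\[ q(x)=\sum\prod_{k=0}^{n-1}w(y_k)P(y_k,y_{k+1})\ , \]
the sum extending over all $n\ge0$ and all paths $x=y_0,\ldots,y_n=o$ with $y_k\ne o$ for $k<n$. The same sum without the factors $w(y_k)$ equals $g(x)$. Now reverse each path, using $\pi(x)\prod_kP(y_k,y_{k+1})=\pi(o)\prod_k\hat P(y_{k+1},y_k)$.
\end{proof}

\paragraph{Lemma 3.} {\em Let $s(x):=\pi(x)(v(x)-q(x))\ge0$ for $x\ne o$. Then
\begin{align}
\sum_{x\ne o}s(x)=\pi(o)\big(1-v(o)\big)-\pi(o)\mathbf E[M_\infty;\,T=\infty]\ .
\label{flux}
\end{align}
Consequently}
\begin{align}
\sum_x\pi(x)v(x)\Psi_x(v(x))<\infty\ .
\label{energy}
\end{align}

\begin{proof}
By \eqref{linearized} we have $s(x)=\pi(x)q(x)(w(x)^{-1}-1)$. Thus \eqref{repq} gives
\[ \sum_{x\ne o}s(x)=\pi(o)\mathbf E\Big[\sum_{1\le n<T}(M_{n-1}-M_n)\Big]=\pi(o)\mathbf E[1-M_{T-1}]\ , \]
where $M_{T-1}=M_\infty$ for $T=\infty$. Again by \eqref{repq},
\[ \pi(o)v(o)=\sum_y\pi(y)q(y)\hat P(y,o)=\pi(o)\mathbf E[M_{T-1};\,T<\infty]\ . \]
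This proves \eqref{flux}. Finally $s(x)=\pi(x)v(x)(1-w(x))$, so that \eqref{energy} follows from Lemma 1.
\end{proof}

The following estimate is the decisive step. It is a maximal inequality of the kind obtained by time reversal in Martin boundary theory, see \cite{Dy}.

\paragraph{Lemma 4.} {\em For $0<\varepsilon<1$}
\[ \mathbf E\big[M_\infty;\ T=\infty,\ q(X_n)\le\varepsilon g(X_n)\text{ for some }n\big]\le\varepsilon\ . \]

\begin{proof}
Let $A$ be a finite subset of $\{x:q(x)\le\varepsilon g(x)\}$. Let $e(x)$ be the probability that the $\hat P$-chain from $x$ avoids $A\cup\{o\}$ at all positive times. By transience, a spine which visits $A$ has a last visit there. We decompose at this moment and use $M_\infty\le M_n$, then \eqref{repq}, and then \eqref{repg}:
\begin{align*}
\mathbf E[M_\infty;\,T=\infty,\,X\text{ visits }A]&\le\sum_{x\in A}\sum_{n\ge0}\mathbf E[M_n;\,X_n=x,\,T>n]\,e(x)\\
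&=\sum_{x\in A}\frac{\pi(x)}{\pi(o)}q(x)e(x)\le\varepsilon\sum_{x\in A}\frac{\pi(x)}{\pi(o)}g(x)e(x)\\
&=\varepsilon\,\mathbf P(T=\infty,\,X\text{ visits }A)\le\varepsilon\ .
\end{align*}
Letting $A$ increase we obtain the claim.
\end{proof}

For the last lemma note that the hitting probability $g_{o'}$ of another site $o'$ satisfies
\begin{align}
g_{o'}(o)\,g(x)\le g_{o'}(x)\le g(x)/g(o')\ ,\quad x\in S\ .
\label{harnack}
\end{align}
We write $\mathbf P_x$, $\mathbf E_x$ if the spine starts at $x$. The proof adapts the second moment argument for intersections of transitive chains, compare \cite{LyPeSc}.

\paragraph{Lemma 5.} {\em Let $P$ be homogeneous, and let $\Theta$ be concave and non-decreasing on $[0,1]$ with $\Theta(0)=0$. Let $R:=\{X_0,X_1,\ldots\}$. If $\sum_xg(x)\Theta(g(x))=\infty$, then $\sum_{x\in R}\Theta(g(x))=\infty$ almost surely.}

\begin{proof}
Let $\bar g(x)$ be the smallest number $2^{-j}$, $j\ge0$, with $2^{-j}\ge g(x)$. Choose distinct sites $y_1,y_2,\ldots$ such that each $y_i$ maximizes $\bar g$ among the sites not yet chosen. Set
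\[ \Sigma_m:=\sum_{i\le m}\bar g(y_i)\Theta(\bar g(y_i))\ ,\qquad A_m:=\sum_{i\le m}\Theta(\bar g(y_i))1_{\{y_i\in R\}}\ . \]
Either the $y_i$ exhaust $S$, or the numbers $\bar g(y_i)$ are bounded away from 0. In both cases $\Sigma_m\to\infty$.

If $\gamma$ preserves $P$ and $\gamma x=o$, then $\mathbf P_x(y\in R)=G(y,x)/G(o,o)=g(\gamma y)$. Hence $\mathbf E[A_m]\ge\Sigma_m/2$. Also, by the rearrangement inequality,
\[ \mathbf E_x[A_m]\le\sum_{i\le m}\Theta(\bar g(y_i))\,\bar g(\gamma y_i)\le\Sigma_m\ . \]
The strong Markov property at first visits yields
\[ \mathbf E[A_m^2]\le2\,\mathbf E[A_m]\sup_x\mathbf E_x[A_m]\le4\,\mathbf E[A_m]^2\ , \]
and so $\mathbf P(A_m\ge\Sigma_m/4)\ge1/16$ by the Paley--Zygmund inequality. Since $\Theta(\bar g)\le2\Theta(g)$, the event $D:=\{\sum_{x\in R}\Theta(g(x))=\infty\}$ has positive probability.

This event is invariant under shifts of the spine. By \eqref{harnack} and concavity it does not depend on the choice of $o$. Thus $\mathbf P_x(D)$ is constant in $x$, and L\'evy's zero-one law gives $\mathbf P(D)=1$.
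\end{proof}

\begin{proof}[Proof of Theorem 1.]
By Lemma 1 the event
\[ E:=\Big\{\sum_{n\ge0}\Psi_{X_n}(v(X_n))<\infty\Big\} \]
equals $\{M_\infty>0\}$. We show that each of the three events agrees with $E$ almost surely.

Given the spine, the families founded by the side children of different spine particles are independent. The $n$-th of them reaches $o$ with probability $1-f_{X_n}'(1-v(X_n))=\Psi_{X_n}(v(X_n))$. Each has only finitely many particles at $o$, since an ordinary walk from $y$ has on average $G(y,o)<\infty$ of them. The spine itself visits $o$ finitely often. By the two Borel--Cantelli lemmas, (i) agrees with $E$.

Letting $\varepsilon\to0$ in Lemma 4, we see that (iii) holds almost surely on $E\cap\{T=\infty\}$. After its last visit to $o$ the spine is distributed as under $\mathbf P(\,\cdot\mid T=\infty)$, and neither $E$ nor (iii) is affected by finitely many initial steps. Hence (iii) holds almost surely on $E$. Conversely, by \eqref{occupation}, \eqref{energy} and $q\le v$ off $o$,
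\[ \mathbf E\Big[\sum_{n\ge0}\frac{q(X_n)}{g(X_n)}\Psi_{X_n}(v(X_n))\Big]=\frac{G(o,o)}{\pi(o)}\sum_x\pi(x)q(x)\Psi_x(v(x))<\infty\ . \]
Thus $E$ holds almost surely on (iii).

Since $v\le g$, (ii) implies $E$. On the intersection of $E$ and (iii) there is a $\delta\in(0,1]$ with $v(X_n)\ge q(X_n)\ge\delta g(X_n)$ whenever $X_n\ne o$. For these $n$ Lemma 1 gives
\[ \Psi_{X_n}(g(X_n))\le\delta^{-1}\Psi_{X_n}(v(X_n))\ , \]
and therefore $\rho<\infty$.

Finally let $o'$ be another site, and let $E'$ and $\rho'$ be defined with $o'$ as the target. By \eqref{harnack} and Lemma 1, $\{\rho'<\infty\}=\{\rho<\infty\}$. We have shown that $E'=\{\rho'<\infty\}$ holds $\mathbf P_{o'}$-a.s. Both events are shift invariant and $o$ can be reached from $o'$, so this also holds $\mathbf P_o$-a.s. As above, $E'$ is almost surely the event that $o'$ is visited finitely often.
\end{proof}

\begin{proof}[Proof of Corollary 1.]
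The first claim follows from Theorem 1 and \eqref{linear}. If the snake is a.s. recurrent, then $h=v$ has the required properties, by \eqref{energy} and $\mathbf P(E)=0$. Conversely, for any such $h$,
\[ \Big(\sum_nh(X_n)\Big)^2\le\sum_ng(X_n)\cdot\sum_n\frac{h(X_n)^2}{g(X_n)}\ . \]
The last sum has finite mean by \eqref{occupation}. Hence $\sum_ng(X_n)=\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem 2.]
If the series in \eqref{series} converges, then $\mathbf E[\rho]<\infty$ by \eqref{occupation}. Otherwise $\rho=\infty$ a.s. by Lemma 5 with $\Theta=\Psi$. Now apply Theorem 1.
\end{proof}

In the next proof we decompose a current into random paths, which is classical \cite{LyPe}. The idea of applying a Hardy inequality along these paths is one we recall from work of Gu, Hao, Huang and Sun \cite{GHHS} on Lane--Emden inequalities. There it is used for the Green function and gives the divergence of $\sum_x\pi(x)g(x)^\alpha$; see \cite{FaGr} for an earlier result on manifolds. For us this would only show $\mathbf E[\rho]=\infty$, which by Example 6 does not imply recurrence. We therefore work with the current of $q$, which has sinks.

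\begin{proof}[Proof of Theorem 3.]
Suppose that the snake is transient with positive probability. Then $\mathbf P(M_\infty>0)>0$, and decomposing at the last visit to $o$ we get $\mathbf E[M_\infty;\,T=\infty]>0$. Define
\[ j(x,y):=c(x,y)\big(q(x)-q(y)\big)^+\ ,\qquad J(x):=s(x)+\sum_yj(x,y)\ , \]
with $s(o):=0$. Since $q$ is maximal at $o$, we have $j(z,o)=0$ for all $z$, and $J(o)=\pi(o)(1-v(o))$. Thus \eqref{flux} yields
\begin{align}
\sum_xs(x)<J(o)\ .
\label{escape}
\end{align}
For $x\ne o$ we have $s(x)=\sum_zc(x,z)(q(z)-q(x))$, which means that $J(x)=\sum_zj(z,x)$.

Let $Y_0=o,Y_1,\ldots$ be the Markov chain which moves from $x$ to $y$ with probability $j(x,y)/J(x)$ and is killed at $x$ with probability $s(x)/J(x)$. It visits only sites with $J(x)>0$. From the last identity, induction on $n$ gives
\[ \sum_{k\le n}\mathbf P(Y_k=x)\le\frac{J(x)}{J(o)}\ . \]
Hence the chain is killed with probability at most $\sum_xs(x)/J(o)$, which by \eqref{escape} is less than 1. Also the expected number of its steps from $x$ to $y$ is at most $j(x,y)/J(o)$.

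Let $\mathbf E'$ denote expectation given that the chain is never killed. Put $q_k:=q(Y_k)$ and $\delta_k:=q_k-q_{k+1}>0$. Then there is a $C<\infty$ such that for all $h\ge0$
\begin{align}
\mathbf E'\Big[\sum_{k\ge0}\frac{h(Y_k)}{\delta_k}\Big]\le C\sum_{x,y:\,q(x)>q(y)}\frac{j(x,y)h(x)}{q(x)-q(y)}\le C\sum_x\pi(x)h(x)\ .
\label{paths}
\end{align}
We use this estimate twice. Write $\beta:=\alpha-1\in(0,1]$.

First take $h=q^\alpha$. For $x\ne o$ we have $aq(x)^\alpha\le v(x)\Psi_x(v(x))$, so by \eqref{energy} the right-hand side of \eqref{paths} is finite. Let $L_n:=\sum_{k<n}(k+1)q_k^\beta$. By concavity $\beta q_k^{\beta-1}\delta_k\le q_k^\beta-q_{k+1}^\beta$, and summation by parts gives
\[ \beta\sum_{k<n}(k+1)^2q_k^{\beta-1}\delta_k\le\sum_{k<n}(2k+1)q_k^\beta\le2L_n\ . \]
By the Cauchy--Schwarz inequality
\[ L_n^2\le\sum_{k<n}\frac{q_k^\alpha}{\delta_k}\cdot\sum_{k<n}(k+1)^2q_k^{\beta-1}\delta_k\le\frac{2L_n}\beta\sum_{k\ge0}\frac{q_k^\alpha}{\delta_k}\ . \]
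Dividing by $L_n$, letting $n\to\infty$ and taking expectations, we obtain
\begin{align}
\sum_{r\ge1}r\,\mathbf E'[q_r^\beta]<\infty\ .
\label{hardy}
\end{align}

Secondly let $h$ be the indicator of the sites within $2r$ steps of $o$. Then \eqref{paths} shows that $U_r:=\sum_{k=r}^{2r-1}\delta_k^{-1}$ satisfies $\mathbf E'[U_r]\le CV(2r)$. By the Cauchy--Schwarz inequality $q_r\ge\sum_{k=r}^{2r-1}\delta_k\ge r^2/U_r$, and Jensen's inequality yields
\[ \mathbf E'[q_r^\beta]\ge\Big(\frac{r^2}{CV(2r)}\Big)^\beta\ . \]
Together with \eqref{hardy} this gives $\sum_rr^{2\alpha-1}V(2r)^{1-\alpha}<\infty$. As $V$ is non-decreasing, the series of the theorem converges too, contrary to the assumption.
\end{proof}

\begin{proof}[Proof for Example 3.]
We average over the traps. The spine follows a simple random walk $B_0,B_1,\ldots$, independent of the traps, with geometric holding times $H_k$ of conditional mean $\tau_{B_k}$. The function $g$ is that of simple random walk. By Corollary 1 we have to decide whether $\sum_kg(B_k)H_k$ converges. Let $\Theta(u):=\mathbf E[\min(1,\tau_ou)]$. By \eqref{lattice}, the series $\sum_xg(x)\Theta(g(x))$ converges if and only if $\mathbf E[\tau_o^{2/(d-2)}]<\infty$.

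If it converges, then $\sum_k\min(1,g(B_k)H_k)$ has finite mean, by Jensen's inequality and \eqref{occupation} for $B$. So the snake is transient.

If it diverges, then Lemma 5, applied to $B$, gives $\sum_{x\in R}\Theta(g(x))=\infty$ a.s. Given $B$, the first holding times at the different sites of $R$ are independent copies of $H_0$. Since $\mathbf P(H_0\ge\tau_o/2\mid\tau_o)\ge1/2$, we have $\mathbf E[\min(1,uH_0)]\ge\Theta(u)/4$. A sum of independent variables with values in $[0,1]$ diverges a.s. if the sum of their means does. Hence $\sum_kg(B_k)H_k=\infty$ a.s.
\end{proof}

\begin{proof}[Proof for Example 6.]
We exploit the singularity of harmonic measures, as in the counterexamples of T.~Lyons \cite{Ly} and Benjamini \cite{Be} for the Liouville property. Let $\mathbb T$ be the tree of finite words over $\{0,1\}$, with the empty word as root $o$. For $\lambda\in\{1,2\}$ give conductance $\lambda$ to the edge from each word $x$ to $x1$, and conductance 1 to the edge from $x$ to $x0$. All subtrees are alike, so the unit current from $o$ splits in the same ratio at every vertex. Hence the walk converges to an infinite word with i.i.d. letters, in which the letter 1 has probability $p_\lambda$, with $p_1=1/2<p_2$.

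Fix $\theta\in(1/2,p_2)$, and let $A$ be the set of non-empty words $x$ containing at most $\theta|x|$ ones. At each $x\in A$ attach a complete binary tree of height $|x|^2$ with unit conductances. This defines $c_\lambda$. The attached trees change neither $g$ on $\mathbb T$ nor the sequence of moves within $\mathbb T$, and $g$ is constant on each of them.

Let $\lambda=1$. Then $g(x)=2^{-|x|}$ on $\mathbb T$, and by the law of large numbers the spine visits infinitely many $x\in A$. By the gambler's ruin formula, a first visit to such an $x$ is followed, with probability bounded away from 0, by an excursion to the leaves of the attached tree lasting at least $2^{|x|^2-2}$ steps. By the conditional Borel--Cantelli lemma this happens infinitely often. Thus $\sum_ng(X_n)=\infty$ a.s.

Let $\lambda=2$. From any $x\in\mathbb T$ the walk stays below $x$ forever with probability bounded away from 0. So the probability of visiting $x$ is at most a constant times the probability that the limiting word begins with $x$. These probabilities are summable over $A$ by Chernoff's bound. Hence the spine spends only a finite time in $A$ and the attached trees. The other terms of $\sum_ng(X_n)$ occur in the corresponding series for the walk on $\mathbb T$. That series has finite mean by \eqref{occupation}, because the walk on $\mathbb T$ has spectral radius less than 1, so that $g$ is square summable on $\mathbb T$. Thus the snake is a.s. transient.

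On the other hand, the word consisting of $m$ zeros belongs to $A$. There $g\ge4^{-m}$, and the attached tree has $\pi$-measure at least $2^{m^2}$. By \eqref{occupation} and \eqref{linear} it follows that $\mathbf E[\rho]=\infty$.
\end{proof}

\end{document}
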